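\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\calc}{\mathcal C}
\newcommand{\cob}{\mathsf{Cob}}
\newcommand{\cobbig}{\cob^{\mathrm{big}}}
\newcommand{\Ar}{\mathrm{Ar}}
\newcommand{\op}{^{\mathrm{op}}}

\title[A short proof for the cobordism model]{A short proof that the cobordism category models Waldhausen $K$-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Raptis and Steimle proved that the cobordism category of any Waldhausen category has the homotopy type of its $S_\bullet$-construction. We give a short proof that their comparison map is a weak homotopy equivalence. Both constructions are augmentations of one bisimplicial category, which contracts degreewise onto either of them by repeating an index.
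\end{abstract}

\maketitle

\section{Introduction}

The algebraic $K$-theory of a Waldhausen category $\calc$ can be built from several kinds of diagrams in $\calc$. The $S_\bullet$-construction \cite{Wa} uses filtered objects together with their subquotients. The \emph{cobordism category} of Raptis and Steimle \cite{RS} uses strings of cospans $X\rightarrowtail W\leftarrow Y$, composed by pushout. Sending such a cospan to $W/X$ leads to a map
\[
\tau\colon \mathsf B\cob(\calc,w\calc)\longrightarrow |wS_\bullet\calc|,
\]
and the main theorem of \cite{RS} says that $\tau$ is a weak homotopy equivalence.

In this note we give a direct proof of that theorem (Theorem \ref{main}), for the same map $\tau$ and with no extra hypothesis on $\calc$. We consider \emph{mixed diagrams}, which consist of a filtered object followed by a string of cobordisms starting at its total object. They form a bisimplicial category. Contracting one of its directions leaves the $S_\bullet$-construction, and contracting the other leaves the cobordism category. Each contraction just repeats rows and columns of a diagram. The only substantial result quoted is the realization lemma for bisimplicial sets.

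We know of two earlier proofs. The original one \cite[Theorem 3.1]{RS} constructs an inverse of $\tau$ on the edgewise subdivision of $wS_\bullet\calc$. It uses that the last-vertex map is a weak equivalence, and it identifies one of the two composites by subdividing the cobordism category too and applying a homotopy lemma about an auxiliary category of morphisms between cobordisms \cite[Lemma 2.3]{RS}. More recently, Raptis and Steimle obtained a generalization to unpointed Waldhausen $\infty$-categories \cite[Corollary 6.7]{RS26}. They deduce it from a categorical equivalence between the diagonal and the codiagonal of a bisimplicial space \cite[Theorem 2.10]{RS26}. The corresponding statement about homotopy types of bisimplicial sets is a theorem of Cegarra--Remedios \cite{CR} and Joyal--Tierney, which has an elementary proof by Stevenson \cite{St}. On this route the codiagonal theorem takes one from cobordisms to a double category of squares, and a further comparison leads from squares to $S_\bullet$. The proof below needs no subdivision, no form of \cite[Lemma 2.3]{RS}, no codiagonal theorem and no squares construction. It does not address the stronger categorical statements of \cite{RS26}.

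Our tools are classical. The diagram in the proof of Theorem \ref{main} is patterned on the one in Quillen's proof of Theorem A \cite[\S1]{Qu}. Its lower row is Illusie's total d\'ecalage \cite{Il} of $wS_\bullet\calc$, whose two contractions are the usual ones for simplicial path spaces (see \cite[1.5]{Wa} and \cite[\S\S2--3]{St}). The idea of placing a string of cobordisms as additional rows above an $S_\bullet$-diagram is taken from \cite[3.2]{RS}. What we add is the observation that, if these rows are kept for the second simplicial variable only, then both contractions of the d\'ecalage extend over them.

\medskip

Section \ref{sec:mixed} introduces mixed diagrams and the two contractions. Section \ref{sec:comparison} recalls the definition of $\tau$ and proves the theorem.

\section{Mixed diagrams in a Waldhausen category}\label{sec:mixed}

\subsection{Simplicial categories}\label{sec:simplicial}
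If $X$ is a small category, or a simplicial or bisimplicial object in small categories, then $|X|$ denotes the geometric realization of its degreewise nerve. A map $f$ is a \emph{realization equivalence} if $|f|$ is a weak homotopy equivalence. Equivalences of categories are examples. Adding a constant simplicial direction does not change $|X|$, and we do so without comment.

The \emph{realization lemma} \cite[Chapter IV, \S1]{GJ} states that a map of bisimplicial sets $A\to B$ is a weak homotopy equivalence on realizations if every $A_{n,\bullet}\to B_{n,\bullet}$ is. Applied to nerves, it shows that a map of simplicial or bisimplicial categories is a realization equivalence if it is one for each fixed value of a chosen index.

A \emph{simplicial homotopy} on a simplicial category $X$ is a family of functors $h_t\colon X_n\to X_n$, indexed by the monotone maps $t\colon[n]\to[1]$, such that $\theta^*h_t=h_{t\theta}\theta^*$ for all monotone $\theta\colon[m]\to[n]$. This is the same as a map $X\times\Delta^1\to X$. It therefore gives a homotopy between the self-maps of $|X|$ defined by the constant maps $t=0$ and $t=1$.

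\subsection{Definition of mixed diagrams}
Throughout, $\calc$ is a small Waldhausen category \cite[1.1--1.2]{Wa} with chosen zero object $*$.

Let $I$ and $J$ be finite linearly ordered sets, not both empty. We write $I\ast J$ for their ordinal sum, and $\bar J=\{\bar x\mid x\in J\}$ for a copy of $J$ with the opposite order. Give $(\bar J\ast I\ast J)\times(I\ast J)$ the product order, and consider the full subposet
\[
P(I,J)=\{(x,y)\mid x\le y\text{ in }I\ast J\}\ \cup\ \{(\bar x,y)\mid x\le y\text{ in }J\}.
\]
The first coordinate is the \emph{row} and the second is the \emph{column}. We call the two sets in this union the \emph{unbarred} and the \emph{barred part}.

\begin{defn}
A functor $F$ from $P(I,J)$, or from one of its two parts, to $\calc$ is \emph{admissible} if the following hold whenever the entries in question are defined:
\begin{enumerate}
\item[(i)] $F_{yy}=*$;
\item[(ii)] $F_{xy}\to F_{xy'}$ is a cofibration for $y\le y'$;
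\item[(iii)] for rows $x\le x'$ and columns $y\le y'$, the square formed by $F_{xy}$, $F_{xy'}$, $F_{x'y}$, $F_{x'y'}$ is a pushout.
\end{enumerate}
Here $x$ and $x'$ may be barred or unbarred. A \emph{mixed diagram} is an admissible functor on $P(I,J)$. Mixed diagrams and natural transformations which are objectwise weak equivalences form a category $M(I,J)$. Using only the unbarred part, we obtain in the same way a category $D(I,J)$.
\end{defn}

\begin{exa}\label{picture}
For $I=\{a<b\}$ and $J=\{0<1\}$, a mixed diagram has the form
\[
\xymatrix@R=1.2em{
&&& F_{\bar 11}\ar[d]\\
&& F_{\bar 00}\ar@{>->}[r]\ar[d] & F_{\bar 01}\ar[d]\\
{*}\ar@{>->}[r] & F_{ab}\ar@{>->}[r]\ar[d] & F_{a0}\ar@{>->}[r]\ar[d] & F_{a1}\ar[d]\\
& {*}\ar@{>->}[r] & F_{b0}\ar@{>->}[r]\ar[d] & F_{b1}\ar[d]\\
&& {*}\ar@{>->}[r] & F_{01}\ar[d]\\
&&& {*}
}
\]
Along the upper edge one sees the filtered object $*\rightarrowtail F_{ab}$, followed by a cobordism from $F_{ab}$ to $F_{\bar00}$ and a cobordism from $F_{\bar00}$ to $F_{\bar11}$.
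\end{exa}

A \emph{reindexing} $(I,J)\to(I',J')$ is a monotone map
\[
\rho\colon \bar J\ast I\ast J\longrightarrow \bar J'\ast I'\ast J'
\]
such that $\rho(I\ast J)\subseteq I'\ast J'$ and $(\rho(\bar x),\rho(x))\in P(I',J')$ for all $x\in J$. Since $P(I',J')$ is closed under increasing the column, $\rho\times\rho$ then maps $P(I,J)$ into $P(I',J')$. The formula
\[
(\rho^*F)_{xy}=F_{\rho(x)\rho(y)}
\]
defines a functor $\rho^*\colon M(I',J')\to M(I,J)$, because each instance of (i)--(iii) for $\rho^*F$ is an instance of the same condition for $F$. It also defines a functor $D(I',J')\to D(I,J)$.

In particular, monotone maps $I\to I'$ and $J\to J'$ induce a reindexing. We thus obtain bisimplicial categories $M$ and $D$, given by $M([p],[q])$ and $D([p],[q])$ for $p,q\geq0$. Forgetting the barred part is a map $M\to D$. The inclusions $\varnothing\subseteq J$ and $\varnothing\subseteq I$ provide each of $M$ and $D$ with two augmentations.

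\subsection{Two contractions}
The following lemma is the main step of the proof.

\begin{lem}\label{key}
The augmentations
\[
M(\bullet,\varnothing)\longleftarrow M\longrightarrow M(\varnothing,\bullet)
\qquad\text{and}\qquad
D(\bullet,\varnothing)\longleftarrow D\longrightarrow D(\varnothing,\bullet)
\]
are realization equivalences.
\end{lem}

\begin{proof}
\emph{The left augmentation of $M$.} By the realization lemma, we may fix $I=[p]$ and consider $M(I,\bullet)\to M(I,\varnothing)$. For $J=[q]$ and monotone $t\colon J\to[1]$, define a self-map $\rho_t$ of $\bar J\ast I\ast J$ by
\[
\rho_t(\bar x)=\min I,\qquad \rho_t(x)=\max I\qquad\text{for $x\in J$ with $t(x)=0$,}
\]
leaving all other elements fixed. With $J_e=t^{-1}(e)$, the domain is
\[
\bar J_1\ast\bar J_0\ast I\ast J_0\ast J_1,
\]
and $\rho_t$ collapses $\bar J_0$ and $J_0$ onto the adjacent ends of $I$. So $\rho_t$ is monotone. It is a reindexing because $(\min I,\max I)\in P(I,J)$.

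If $\theta_*$ is the reindexing induced by a monotone map $\theta\colon J'\to J$, then $\rho_t\theta_*=\theta_*\rho_{t\theta}$. Indeed, both sides fix $I$, and for $x\in J'$ both send $\bar x,x$ to $\min I,\max I$ if $t\theta(x)=0$, and to $\overline{\theta(x)},\theta(x)$ otherwise. Hence the functors $\rho_t^*$ form a simplicial homotopy on $M(I,\bullet)$.

For $t=1$, the map $\rho_t$ is the identity. For $t=0$, it is a retraction $r\colon(I,J)\to(I,\varnothing)$, natural in $J$, followed by the inclusion. Thus $r^*$ is a section of the augmentation, and the other composite is homotopic to the identity.

\smallskip

\emph{The right augmentation of $M$.} Now fix $J=[q]$. For $I=[p]$ and monotone $t\colon I\to[1]$, put
\[
\sigma_t(x)=\min J\qquad\text{for $x\in I$ with $t(x)=1$,}
\]
leaving all other elements of $\bar J\ast I\ast J$ fixed. This collapses a final segment of $I$ onto the next element and fixes $\bar J$ and $J$, so it is a reindexing. For monotone $\theta\colon I'\to I$ we have $\sigma_t\theta_*=\theta_*\sigma_{t\theta}$, since both sides send $x\in I'$ to $\min J$ if $t\theta(x)=1$, and to $\theta(x)$ otherwise. So the $\sigma_t^*$ form a simplicial homotopy on $M(\bullet,J)$. For $t=0$, the map $\sigma_t$ is the identity, and for $t=1$ it is a natural retraction $(I,J)\to(\varnothing,J)$ followed by the inclusion. We conclude as before.

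\smallskip

The same reindexings act on $D$ and prove the two remaining assertions.
\end{proof}

\begin{rem}
In Example \ref{picture}, the first contraction ends by replacing every cobordism with the identity cobordism of $F_{ab}$. The second ends by replacing the filtered object $F_{ab}\rightarrowtail F_{a0}$ with zero, leaving the barred part as it is. Neither constructs a new object of $\calc$, so no choices of pushouts have to be made compatible.
\end{rem}

\section{Comparison with the $S_\bullet$-construction}\label{sec:comparison}

\subsection{Recollections}
The three simplicial categories that enter the definition of $\tau$ are all categories of admissible diagrams, with objectwise weak equivalences as morphisms.

The arrow poset $\Ar[n]$ is equal to $P([n],\varnothing)$, and also to the unbarred part of $P(\varnothing,[n])$. Admissible functors on it are by definition the objects of Waldhausen's $wS_n\calc$ \cite[1.3]{Wa}. Hence
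\begin{equation}\label{eq:S}
wS_\bullet\calc=M(\bullet,\varnothing)=D(\bullet,\varnothing)=D(\varnothing,\bullet).
\end{equation}
The $K$-theory space is $K(\calc)=\Omega|wS_\bullet\calc|$.

The barred part of $P(\varnothing,[n])$ is the twisted arrow category $\mathrm{tw}[n]$, with $(\bar x,y)$ corresponding to the arrow $x\le y$. Admissible functors on it are by definition the objects of $w\cob(\calc)_n$, and $\mathsf B\cob(\calc,w\calc)=|w\cob(\calc)_\bullet|$; see \cite[2.2]{RS}. Condition (i) is vacuous in this case.

Finally, the whole of $P(\varnothing,[n])$ is the poset denoted by $\widetilde{\Ar}([n]\op\ast[n])$ in \cite[3.2]{RS}. Admissible functors on it define the modified cobordism category:
\begin{equation}\label{eq:big}
w\cobbig(\calc)_\bullet=M(\varnothing,\bullet).
\end{equation}

\subsection{The comparison map}
Restriction to the barred and to the unbarred part gives simplicial functors
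\[
w\cob(\calc)_\bullet\xleftarrow{\ u_\bullet\ }w\cobbig(\calc)_\bullet\xrightarrow{\ \tau_\bullet\ }wS_\bullet\calc .
\]
The comparison map $\tau$ of \cite{RS} is the realization of this zigzag. As observed there, $u_\bullet$ only forgets choices of quotients, so it can be inverted. We include the routine verification.

\begin{lem}\label{choices}
Each $u_n$ is an equivalence of categories. Hence $u_\bullet$ is a realization equivalence.
\end{lem}

\begin{proof}
In an admissible diagram on $P(\varnothing,[n])$, the square with rows $\bar0,x$ and columns $x,y$ exhibits the unbarred entry $F_{xy}$ as the quotient $F_{\bar0y}/F_{\bar0x}$. A natural weak equivalence between barred parts therefore extends uniquely to a natural transformation of the whole diagrams. The extension is a weak equivalence by the gluing axiom. So $u_n$ is fully faithful.

Given an admissible barred part, choose quotients $F_{xy}=F_{\bar0y}/F_{\bar0x}$, with $F_{xx}=*$. The quotient maps and the induced maps between quotients extend it to a functor on $P(\varnothing,[n])$. By the pasting law for pushouts, all squares with rows $\bar0,x$ are pushouts. In particular, the maps in row $x$ are cobase changes of cofibrations, and so are cofibrations. The pasting law then also gives (iii) for rows $x,x'$ and for rows $\bar z,x$. Thus $u_n$ is surjective on objects. The last assertion follows from the realization lemma.
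\end{proof}

\begin{thm}[Raptis--Steimle {\cite[Theorem 3.1]{RS}}]\label{main}
For every Waldhausen category $\calc$, the map $\tau\colon\mathsf B\cob(\calc,w\calc)\to|wS_\bullet\calc|$ is a weak homotopy equivalence.
\end{thm}

\begin{proof}
Forgetting the barred part commutes with the augmentations. By \eqref{eq:S} and \eqref{eq:big}, this gives a commutative diagram
\[
\xymatrix{
{\vert wS_\bullet\calc\vert}\ar@{=}[d] & {\vert M\vert}\ar[l]\ar[r]\ar[d] & {\vert w\cobbig(\calc)_\bullet\vert}\ar[d]^{\vert\tau_\bullet\vert}\\
{\vert wS_\bullet\calc\vert} & {\vert D\vert}\ar[l]\ar[r] & {\vert wS_\bullet\calc\vert.}
}
\]
All horizontal maps are weak homotopy equivalences by Lemma \ref{key}. The left square shows that the middle vertical map is one too, and the right square then shows the same for $|\tau_\bullet|$.
\end{proof}

Both $u_\bullet$ and $\tau_\bullet$ respect the basepoints given by the zero diagrams, so we also recover \cite[Corollary 3.2]{RS}.

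\begin{cor}
Looping $\tau$ gives a weak homotopy equivalence $\Omega\,\mathsf B\cob(\calc,w\calc)\simeq K(\calc)$.
\end{cor}

\begin{thebibliography}{9}

\bibitem{CR}
A.~M. Cegarra and J.~Remedios, \emph{The relationship between the diagonal and the bar constructions on a bisimplicial set}, Topology Appl. \textbf{153} (2005), 21--51.

\bibitem{GJ}
P.~G. Goerss and J.~F. Jardine, \emph{Simplicial homotopy theory}, Progress in Mathematics 174, Birkh\"auser, 1999.

\bibitem{Il}
L.~Illusie, \emph{Complexe cotangent et d\'eformations II}, Lecture Notes in Math. 283, Springer, 1972.

\bibitem{Qu}
D.~Quillen, \emph{Higher algebraic $K$-theory: I}, in: Algebraic $K$-theory I, Lecture Notes in Math. 341, Springer, 1973, 85--147.

\bibitem{RS}
G.~Raptis and W.~Steimle, \emph{A cobordism model for Waldhausen $K$-theory}, J. Lond. Math. Soc. (2) \textbf{99} (2019), 516--534. arXiv:1711.08779.

\bibitem{RS26}
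G.~Raptis and W.~Steimle, \emph{The span-squares adjunction}, preprint (2026). arXiv:2606.10052.

\bibitem{St}
D.~Stevenson, \emph{D\'ecalage and Kan's simplicial loop group functor}, Theory Appl. Categ. \textbf{26} (2012), 768--787. arXiv:1112.0474.

\bibitem{Wa}
F.~Waldhausen, \emph{Algebraic $K$-theory of spaces}, in: Algebraic and geometric topology (New Brunswick, N.J., 1983), Lecture Notes in Math. 1126, Springer, 1985, 318--419.

\end{thebibliography}

\end{document}
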